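\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\w}{\wedge}
\newcommand{\one}{\mathbf 1}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Segre numbers and the generalized King formula via mean values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a tuple of holomorphic functions, with zero set $Z$, on a reduced
analytic space. The generalized King formula of Andersson, Samuelsson Kalm,
Wulcan, and Yger decomposes the currents $\one_Z(dd^c\log|f|^2)^k$ along the
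distinguished varieties and identifies their Lelong numbers with the Segre
numbers of $f$. We give a short proof of the full theorem. Slicing the blow-up
by a hyperplane never decreases the Lelong numbers in question, and by Fatou's
lemma it does not increase them on average, so almost every slice preserves
them. The proof needs no resolution of singularities, no products of
Bochner-Martinelli currents, and no intersection formula for the Segre numbers.
\end{abstract}

\maketitle

\section{Introduction}

Consider a tuple $f=(f_0,\ldots,f_m)$ of holomorphic functions on a reduced
analytic space $X$ of pure dimension $n$. Write $\J$ for the ideal sheaf it
generates and $Z$ for its zero set. At an isolated point of $Z$ the basic
invariant of $\J$ is the Hilbert-Samuel multiplicity. At a general point its
role is taken over by the \emph{Segre numbers}, which go back to Tworzewski,
\cite{T}, Achilles--Manaresi, \cite{AM}, and Gaffney--Gassler, \cite{GG}.
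Andersson, Samuelsson Kalm, Wulcan, and Yger, \cite{ASWY}, expressed them as
Lelong numbers, as part of a generalization of King's formula. The purpose of
this note is to give a simpler proof of their theorem.

We begin with the definitions. For a cycle $W$, let $W^Z$ be the part made up of
the components that lie in $Z$, and put $W^{X\setminus Z}=W-W^Z$. Given
$\alpha=(\alpha_1,\ldots,\alpha_n)\in(\PP^m)^n$, let
$h_k=\alpha_k\cdot f=\sum_i\alpha_k^if_i$. One calls $h$ a \emph{Vogel sequence}
if $\{h_1=\cdots=h_k=0\}\setminus Z$ is empty or of pure codimension $k$ for each
$k$. In that case the intersections
\begin{equation}\label{vogel}
X_0=X,\qquad X_k=\Div h_k\cdot X_{k-1}^{X\setminus Z},\quad k=1,\ldots,n,
\end{equation}
are proper, and $\sum_kX_k^Z$ is the \emph{Vogel cycle} of $h$. The Segre numbers
and the \emph{polar multiplicities} at $x\in X$ are
\begin{equation}\label{segre}
e_k(\J,X,x)=\mult_xX_k^Z,\qquad m_k(\J,X,x)=\mult_xX_k^{X\setminus Z},
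\qquad \alpha\text{ generic}.
\end{equation}
These numbers depend neither on the generic $\alpha$ nor on the generators of
$\J_x$, \cite{GG}. We will not assume this, since it comes out of the proof.

The \emph{distinguished varieties} of $\J$ are the irreducible components of $X$
that lie in $Z$, together with the images in $X$ of the irreducible components of
the exceptional divisor of the normalized blow-up along $\J$. Two tuples $f$ and
$g$ generate ideals with the same \emph{integral closure} at $x$ precisely when
$|f|\sim|g|$ near $x$, that is, $|f|/C\le|g|\le C|f|$ for some constant $C$.
Finally, following \cite{A,ASWY}, put
\begin{equation}\label{ma}
(dd^c\log|f|^2)^k=\lim_{\epsilon\to0}\big(dd^c\log(|f|^2+\epsilon)\big)^k
\end{equation}
and
\[
M_k^f=\one_Z(dd^c\log|f|^2)^k,\qquad
P_k^f=\one_{X\setminus Z}(dd^c\log|f|^2)^k .
\]
The Bochner-Martinelli currents $M_k^f$ can also be defined by analytic
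continuation, see Remark~\ref{lambda}. We write $\ell_x$ for the Lelong number at
$x$.

\begin{thm}[Generalized King formula, {\cite[Theorem~1.1]{ASWY}}]\label{main}
For $k=0,\ldots,n$ the limit \eqref{ma} exists, $M^f_k$ and $P^f_k$ are positive
and closed, and the following holds.

\smallskip\noindent
{\rm (a)} If $Z_j^k$ are the distinguished varieties of $\J$ of codimension $k$,
then
\begin{equation}\label{king}
M_k^f=\sum_j\beta_j^k[Z_j^k]+N_k^f=:S_k^f+N_k^f,
\end{equation}
where each $\beta_j^k$ is a positive integer and $N_k^f$ is positive and closed.

\smallskip\noindent
{\rm (b)} Each $\ell_x(N_k^f)$ is a nonnegative integer, determined by the
integral closure of $\J_x$. It is zero for all $x$ outside an analytic set of
codimension at least $k+1$.

\smallskip\noindent
{\rm (c)} At every $x\in X$,
\[
\ell_x(M_k^f)=e_k(\J,X,x),\qquad \ell_x(P_k^f)=m_k(\J,X,x).
\]
\end{thm}

The proof in \cite{ASWY} first sets up a calculus of products of
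Bochner-Martinelli currents, by analytic continuation and Hironaka's theorem. A
Lelong number at $x$ is then written as a product with the current of the maximal
ideal $\mathfrak m_x$, and computed on a modification where both $\J$ and
$\mathfrak m_x$ are principal. The extension to Green functions in \cite{AW} is
reduced to that theorem, and the global version in \cite{AESWY} enlarges the
calculus to a theory of generalized cycles. Recently Andersson, L\"ark\"ang,
Nkunzimana, and Wulcan, \cite{ALNW}, recovered the first equality in (c), for
smooth $X$, by another route. They use generalized cycles to obtain an
intersection number on the blow-up along $\mathfrak m_x\J$, and then quote the
intersection formulas of \cite[(3.2)]{GG}.

Here the maximal ideal is never blown up, and no Lelong number is computed as an
intersection number. We work on the normalized blow-up along $\J$, which is
already present in the statement. There the currents involve powers of a
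Fubini-Study form $\omega$, and the Vogel cycles involve hyperplane sections
$L_\alpha$ instead. The difference $\omega-[L_\alpha]$ has a \emph{nonnegative}
potential whose mean value over $\alpha$ is \emph{constant}. The first property
shows that replacing a factor $\omega$ by $[L_\alpha]$ cannot decrease a Lelong
number, and the second that it does not increase it on average. Hence almost
every $\alpha$ leaves it unchanged. This gives (c) and the integrality statements
in (a) and (b), and the same inequality gives the invariance under integral
closure. Apart from this we only use the textbook facts in
Section~\ref{prelim}.

The ingredients have been used before. That $M_k^f$ is a mean value of Vogel
cycles is \cite[Theorem~6.2]{ASWY}. It is offered there as the intuition for the
theorem, whereas the Lelong numbers are found separately, in
\cite[Theorem~6.1]{ASWY}, by the product calculus. The potentials just mentioned
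occur in that proof too, but their sign is not exploited. Combining an inequality
for every slice with a mean value formula is a classical device. It is familiar
from value distribution theory, cf.\ \cite{GK}, and from Siu's theorem on the
Lelong numbers of generic linear slices, \cite{Siu},
\cite[Ch.~III, \S7]{Dem}. Our contribution is to observe that this device can
replace the product calculus altogether. Other borrowed steps are credited where
they occur.

Section~\ref{prelim} contains the basic inequality, Lemma~\ref{compare}. We lift
the currents to the blow-up in Section~\ref{currents} and slice them in
Section~\ref{slices}. The proof is completed in Section~\ref{proof}, and
Section~\ref{example} illustrates it.

\section{Preliminaries}\label{prelim}

All spaces are second countable, and all cycles are effective and of pure
dimension. We normalize $d^c=(\partial-\dbar)/4\pi i$. A current has
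\emph{dimension} $p$ if it acts on test forms of bidegree $(p,p)$.

\subsection{Positive currents}
Let $\kappa=dd^c|z|^2$ in $\C^N$. If $T$ is a positive closed current of
dimension $p$ near $0$, then by definition
\[
\ell_0(T)=\lim_{s\to0^+}n_T(s),\qquad
n_T(s)=s^{-p}\int_{|z|^2<s}T\w\kappa^p .
\]
Part (i) of the next lemma is a form of the Lelong-Jensen formula, cf.\
\cite[Ch.~III, \S5]{Dem} and \cite{Gh}. We give a direct proof.

\begin{lma}\label{compare}
Let $T$, $T'$, and $T_\alpha$ be positive closed currents of dimension $p$ in an
open set $\Omega\subset\C^N$, where $\alpha$ runs through a probability space
with measure $\sigma$, and let $x\in\Omega$.

\smallskip\noindent
{\rm (i)} If $T-T'=dd^cR$ for a positive current $R$, then
$\ell_x(T)\le\ell_x(T')$.

\smallskip\noindent
{\rm (ii)} If $\langle T,\xi\rangle=\int\langle T_\alpha,\xi\rangle\,d\sigma$
for all test forms $\xi$, then $\int\ell_x(T_\alpha)\,d\sigma\le\ell_x(T)$.
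\end{lma}

\begin{proof}
Assume that $x=0$ and put $t=|z|^2$. Take a smooth function $\rho\ge0$ on
$[0,\infty)$ that is $1$ near $0$ and has support so close to $0$ that
\[
\Theta_\epsilon=\Big(\int_t^\infty\frac{\rho(s)\,ds}{(s+\epsilon)^{p+1}}\Big)
\kappa^p,\qquad 0<\epsilon<1,
\]
are test forms in $\Omega$. They are positive, and by Fubini's theorem
\[
\langle T,\Theta_\epsilon\rangle=
\int_0^\infty\frac{\rho(s)s^p}{(s+\epsilon)^{p+1}}\,n_T(s)\,ds .
\]
The kernel in front of $n_T$ has integral $\log(1/\epsilon)+O(1)$, and it is
bounded uniformly in $\epsilon$ outside any neighborhood of $s=0$. Thus
\begin{equation}\label{lelong}
\ell_0(T)=\lim_{\epsilon\to0}
\frac{\langle T,\Theta_\epsilon\rangle}{\log(1/\epsilon)},
\end{equation}
and likewise for $T'$ and $T_\alpha$. Now (ii) is Fatou's lemma.

For (i), note that
\[
\big(dd^c\log(t+\epsilon)\big)^{p+1}=
\frac{\kappa^{p+1}}{(t+\epsilon)^{p+1}}
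-(p+1)\frac{dt\w d^ct\w\kappa^p}{(t+\epsilon)^{p+2}},
\]
so that
\[
dd^c\Theta_\epsilon=-\rho(t)\big(dd^c\log(t+\epsilon)\big)^{p+1}
-\frac{\rho'(t)}{(t+\epsilon)^{p+1}}\,dt\w d^ct\w\kappa^p .
\]
The action of $R$ on the first term is $\le0$. Its action on the second term is
bounded uniformly in $\epsilon$, since $\rho'=0$ near $0$. Hence
$\langle T-T',\Theta_\epsilon\rangle=\langle R,dd^c\Theta_\epsilon\rangle\le C$,
and (i) follows from \eqref{lelong}.
\end{proof}

On a reduced analytic space, smooth forms, currents, positivity, and Lelong
numbers are defined through local embeddings in $\C^N$. Therefore
Lemma~\ref{compare} holds on $X$ as well. Direct images under proper holomorphic
maps preserve positivity and dimension, and commute with $dd^c$.

\subsection{Cycles and proper intersections}\label{facts}
We write $|W|$ for the support of a cycle $W$ and $[W]$ for its current of
integration. The following facts are classical; see \cite{Ch},
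\cite[Ch.~II--III]{Dem}, \cite[Ch.~3]{Fi}, and, for \eqref{commute}, also
\cite[\S2.4]{Fu}.

\smallskip\noindent
(A) The current $[W]$ is positive and closed, and $\ell_x([W])=\mult_xW$.

\smallskip\noindent
(B) A positive closed current of dimension $p$ with support on an irreducible
variety $V$ is zero if $\dim V<p$, and is a constant multiple of $[V]$ if
$\dim V=p$.

\smallskip\noindent
(C) Let $\pi$ be a proper holomorphic map and $W$ an irreducible variety. Then
$\pi(W)$ is an irreducible variety and $\pi_*[W]=[\pi_*W]$. Here $\pi_*W$ is
$\deg(\pi|_W)\,\pi(W)$ if $\dim\pi(W)=\dim W$, and $0$ otherwise. For each $j$,
the points of $W$ at which the fiber of $\pi|_W$ has dimension $\ge j$ form an
analytic set.

\smallskip\noindent
(D) An effective Cartier divisor $H$, with local equation $h$, \emph{meets $W$
properly} if $h$ vanishes identically on no component of $W$. Then there is an
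intersection cycle $H\cdot W$, of dimension $\dim W-1$ and with support
$|H|\cap|W|$. The function $\log|h|^2$ is locally integrable on $W$, and the
Poincar\'e-Lelong formula
\begin{equation}\label{pl}
dd^c\big(\log|h|^2[W]\big)=[H\cdot W]
\end{equation}
holds. If $H$ and $H'$ both meet $W$ properly and $H'$ meets $H\cdot W$ properly,
then $H$ meets $H'\cdot W$ properly and
\begin{equation}\label{commute}
H'\cdot(H\cdot W)=H\cdot(H'\cdot W).
\end{equation}

\smallskip
By \eqref{pl}, $H\cdot W$ is additive in $H$. Applying $\pi_*$ to \eqref{pl}
gives the projection formula
\begin{equation}\label{projection}
\pi_*(\Div\pi^*h\cdot W)=\Div h\cdot\pi_*W
\end{equation}
whenever the intersection on the left is proper.

\subsection{The normalized blow-up}\label{blowup}
The blow-up of $X$ along $\J$ is the closure in $X\times\PP^m$ of the graph of
$[f_0:\ldots:f_m]\colon X\setminus Z\to\PP^m$. Let $Y$ be its normalization, with
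projections $\pi\colon Y\to X$ and $q\colon Y\to\PP^m$. Then $\pi$ is proper and
is finite over $X\setminus Z$, the map $(\pi,q)$ is finite, and
$\pi_*Y=X^{X\setminus Z}$. Locally on $Y$,
\begin{equation}\label{factor}
\pi^*f=f^0f',
\end{equation}
where $f^0$ is a holomorphic function and $f'$ is a nowhere vanishing tuple of
homogeneous coordinates for $q$. The functions $f^0$ define the exceptional
divisor $D$, and $|D|=\pi^{-1}(Z)$. The form
\[
\omega=dd^c\log|f'|^2
\]
is the pullback under $q$ of the Fubini-Study form, so it is smooth, closed, and
semipositive.

For $\alpha\in\PP^m$ let $L_\alpha$ be the divisor with local equation
$\alpha\cdot f'$. It meets a given cycle $W$ on $Y$ properly for almost every
$\alpha$. Indeed, choose a point on each component of $W$; the $\alpha$ for which
$\alpha\cdot f'$ vanishes at one of these points form countably many hyperplanes.

We say that a property holds for \emph{generic} $(\alpha_1,\alpha_2,\ldots)$ if
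it holds for all $\alpha_1$ outside a null set, all $\alpha_2$ outside a null set
depending on $\alpha_1$, and so on. Finitely many generic conditions can be
satisfied at once. By Fubini's theorem it is a generic condition to avoid a given
null set, such as a proper subvariety of $(\PP^m)^n$. So the values in
\eqref{segre} are the same with this notion of genericity as with the Zariski
one.

\section{Monge-Amp\`ere currents on the blow-up}\label{currents}

For $k=0$ the current \eqref{ma} is $[X]$, so $M_0^f=[X^Z]$ and
$P_0^f=[X^{X\setminus Z}]$. The formulas for $k\ge1$ are known from
\cite{A,ASWY}. The computation below is the one used by Andersson, B\l ocki, and
Wulcan, \cite[Section~3]{ABW}, who attribute the idea to earlier work of
B\l ocki.

\begin{prop}\label{lift}
For $k\ge1$ the limit \eqref{ma} exists, and
\[
M_k^f=\pi_*\big([D]\w\omega^{k-1}\big),\qquad
P_k^f=\pi_*\big([Y]\w\omega^k\big).
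\]
In particular, these currents are positive and closed.
\end{prop}

\begin{proof}
Let $u=\log|\pi^*f|^2$. By \eqref{factor} and \eqref{pl}, $u$ is locally
integrable on $Y$ and $dd^cu=[D]+\omega$. Put
\[
G(t)=\log t+\int_t^\infty\Big(1-\Big(\frac s{1+s}\Big)^k\Big)\frac{ds}s,
\qquad v_\epsilon=\log\epsilon+G\big(|\pi^*f|^2/\epsilon\big).
\]
Since $G'(t)=t^{k-1}/(1+t)^k$, the function $G$ extends smoothly across $t=0$, so
$v_\epsilon$ is smooth on $Y$. Since $G(t)-\log t$ decreases to $0$ as
$t\to\infty$, the $v_\epsilon$ decrease to $u$ as $\epsilon\to0$. Let
$\chi=e^u/(e^u+\epsilon)$. Outside $|D|$ we have
$d^c\log(e^u+\epsilon)=\chi\,d^cu$ and $d^cv_\epsilon=\chi^kd^cu$, and hence
\[
\big(dd^c\log(e^u+\epsilon)\big)^k=(\chi\omega+d\chi\w d^cu)^k
=\big(\chi^k\omega+d(\chi^k)\w d^cu\big)\w\omega^{k-1}
=dd^cv_\epsilon\w\omega^{k-1}.
\]
The outer members are smooth, so they agree on all of $Y$. By monotone
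convergence they tend to $dd^cu\w\omega^{k-1}=[D]\w\omega^{k-1}+\omega^k$.

The form $(dd^c\log(|f|^2+\epsilon))^k$ vanishes on the components of $X$ that
lie in $Z$, so as a current it is the direct image of its pullback to $Y$. Thus
\[
(dd^c\log|f|^2)^k=\pi_*\big([D]\w\omega^{k-1}\big)+\pi_*\big([Y]\w\omega^k\big).
\]
The first term has support on $Z$. The second has no mass on $Z$, because $|D|$
is a null set in $Y$.
\end{proof}

\begin{prop}\label{invariance}
If $|g|\sim|f|$ near $x$, then $\ell_x(M_k^g)=\ell_x(M_k^f)$ and
$\ell_x(P_k^g)=\ell_x(P_k^f)$.
\end{prop}

\begin{proof}
We may assume that $k\ge1$ and, after shrinking $X$, that $|g|\sim|f|$ on $X$.
The tuple $g'=\pi^*g/f^0$ satisfies $|g'|\sim|f'|$. It is therefore holomorphic,
as $Y$ is normal, and nowhere vanishing. The proof of Proposition~\ref{lift} only
used the factorization \eqref{factor}, so it applies to $g$ with the same $Y$ and
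$D$, and with $\omega_g=dd^c\log|g'|^2$ in place of $\omega$.

The function $\gamma=\log(|g'|^2/|f'|^2)$ is globally defined and smooth, and
$|\gamma|\le C$ for some $C$. For any cycle $W$ on $Y$ and any $j\ge1$,
\[
\pm\,\pi_*\big([W]\w(\omega_g^j-\omega^j)\big)=
dd^c\pi_*\Big((C\pm\gamma)[W]\w\sum_{i=0}^{j-1}\omega_g^i\w\omega^{j-1-i}\Big).
\]
For both signs the right hand side is $dd^c$ of a positive current. By
Lemma~\ref{compare}(i), $\pi_*([W]\w\omega_g^j)$ and $\pi_*([W]\w\omega^j)$ have
the same Lelong number at $x$. This is trivially true also for $j=0$. Take $W=D$
and $W=Y$.
\end{proof}

\begin{remark}\label{lambda}
In \cite{ASWY}, $M_k^f$ is also described, for $k\ge1$, as the value at
$\lambda=0$ of the analytic continuation of
$(2\pi i)^{-1}\dbar|f|^{2\lambda}\w\partial\log|f|^2\w(dd^c\log|f|^2)^{k-1}$.
This is the same current. Indeed, for large $\operatorname{Re}\lambda$ the
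pullback of this form to $Y$ is
\[
\lambda e^{\lambda u}du\w d^cu\w\omega^{k-1}
=dd^c\Big(\frac{e^{\lambda u}-1}\lambda\Big)\w\omega^{k-1}-e^{\lambda u}\omega^k.
\]
The right hand side is a holomorphic family of currents for
$\operatorname{Re}\lambda>0$, and by dominated convergence it tends to
$[D]\w\omega^{k-1}$ as $\lambda\to0^+$. For $k=0$ one uses $1-|f|^{2\lambda}$,
which tends to $\one_Z$.
\end{remark}

\section{Lelong numbers and Vogel cycles}\label{slices}

The next proposition is the main step. We abbreviate $L_{\alpha_i}$ to $L_i$.

\begin{prop}\label{slice}
Let $W$ be a cycle on $Y$, let $0\le j\le\dim W$, and let $x\in X$. For generic
$\alpha_1,\ldots,\alpha_j$ the successive intersections $L_j\cdots L_1\cdot W$
are proper, and
\[
\ell_x\big(\pi_*([W]\w\omega^j)\big)=\mult_x\pi_*(L_j\cdots L_1\cdot W).
\]
In particular, this Lelong number is a nonnegative integer.
\end{prop}

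\begin{proof}
The case $j=0$ follows from (A) and (C). Let $j\ge1$. For those $\alpha\in\PP^m$
for which $L_\alpha$ meets $W$ properly, put
\[
T=\pi_*\big([W]\w\omega^j\big),\qquad
T_\alpha=\pi_*\big([L_\alpha\cdot W]\w\omega^{j-1}\big).
\]
By induction over $j$ it suffices to show that $\ell_x(T_\alpha)=\ell_x(T)$ for
almost every $\alpha$.

Consider the globally defined function
\[
\gamma_\alpha=\log\frac{|\alpha|^2|f'|^2}{|\alpha\cdot f'|^2}
\]
on $Y$. By \eqref{pl},
\begin{equation}\label{fmt}
T-T_\alpha=dd^c\pi_*\big(\gamma_\alpha[W]\w\omega^{j-1}\big).
\end{equation}
The Cauchy-Schwarz inequality gives $\gamma_\alpha\ge0$, so
Lemma~\ref{compare}(i) yields
\begin{equation}\label{ineq}
\ell_x(T_\alpha)\ge\ell_x(T).
\end{equation}
Now let $\sigma$ be the unitarily invariant probability measure on $\PP^m$. The
integral $c=\int\gamma_\alpha(y)\,d\sigma(\alpha)$ is finite, and by invariance
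it does not depend on $y\in Y$. If $\xi$ is a test form, then \eqref{fmt} and
Fubini's theorem give
\[
\int\langle T-T_\alpha,\xi\rangle\,d\sigma(\alpha)
=c\int_W\omega^{j-1}\w dd^c\pi^*\xi=0,
\]
since $[W]\w\omega^{j-1}$ is closed. Hence
$\int\ell_x(T_\alpha)\,d\sigma\le\ell_x(T)$ by Lemma~\ref{compare}(ii), and so
equality holds in \eqref{ineq} for almost every $\alpha$.
\end{proof}

It remains to recognize the slices of $D$ and $Y$. This is the description of the
cycles \eqref{vogel} found in \cite[Lemma~2.2]{GG} and \cite[Section~6]{ASWY}.

\begin{lma}\label{cycles}
For generic $\alpha\in(\PP^m)^n$ the functions $h_k=\alpha_k\cdot f$ form a Vogel
sequence, and
\[
X_k^Z=\pi_*(L_{k-1}\cdots L_1\cdot D),\qquad
X_k^{X\setminus Z}=\pi_*(L_k\cdots L_1\cdot Y),\qquad k=1,\ldots,n.
\]
\end{lma}

\begin{proof}
Put $Y_k=L_k\cdots L_1\cdot Y$ and $D_k=L_k\cdots L_1\cdot D$, with $Y_0=Y$ and
$D_0=D$. For generic $\alpha$ all these intersections are proper. By
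\eqref{commute} and induction, $D$ meets $Y_k$ properly and $D\cdot Y_k=D_k$. In
particular, no component of $\pi_*Y_k$ lies in $Z$.

By \eqref{factor}, $\Div\pi^*h_k=D+L_k$. Thus
$\{h_1=\cdots=h_k=0\}\setminus Z$ is the image of $|Y_k|\setminus|D|$. Since
$\pi$ is finite over $X\setminus Z$, it follows that $h$ is a Vogel sequence.

Assume that $X_{k-1}^{X\setminus Z}=\pi_*Y_{k-1}$, which is true for $k=1$. Then
\eqref{projection} gives
\[
X_k=\Div h_k\cdot\pi_*Y_{k-1}=\pi_*\big((D+L_k)\cdot Y_{k-1}\big)
=\pi_*D_{k-1}+\pi_*Y_k .
\]
The first term has support in $Z$ and the second has no component in $Z$, so they
are $X_k^Z$ and $X_k^{X\setminus Z}$, respectively.
\end{proof}

\section{Proof of the generalized King formula (Theorem~\ref{main})}\label{proof}

For $k=0$ we have $M_0^f=[X^Z]$ and $P_0^f=[X^{X\setminus Z}]$, and the theorem
holds with $N_0^f=0$. Let $k\ge1$. The limit \eqref{ma} exists, and the currents
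are positive and closed, by Proposition~\ref{lift}.

\begin{proof}[Proof of {\rm (c)}]
Apply Proposition~\ref{slice} with $(W,j)=(D,k-1)$ and with $(W,j)=(Y,k)$. In
view of Proposition~\ref{lift} and Lemma~\ref{cycles} we get
\[
\ell_x(M_k^f)=\mult_xX_k^Z,\qquad \ell_x(P_k^f)=\mult_xX_k^{X\setminus Z}
\]
for generic $\alpha$. The left hand sides do not involve $\alpha$, and by
Proposition~\ref{invariance} they only depend on the integral closure of $\J_x$.
So the numbers \eqref{segre} are well defined, and (c) holds.
\end{proof}

\begin{proof}[Proof of {\rm (a)}]
As in \cite[Section~7]{ASWY}, we sort the components of $D$ by the codimension of
their images. Write $D=\sum a_WW$, where the $W$ are irreducible and the $a_W$
are positive integers, and put
\[
c(W)=\codim\pi(W),\qquad T_W=\pi_*\big([W]\w\omega^{k-1}\big).
\]
Then $M_k^f=\sum a_WT_W$, and the sum is locally finite since $\pi$ is proper.
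Each $T_W$ is positive, closed, of dimension $n-k$, and supported on $\pi(W)$. By
(B), $T_W=0$ if $c(W)>k$, and $T_W=b_W[\pi(W)]$ if $c(W)=k$.

Assume that $c(W)=k$. Then $b_W$ is the Lelong number of $T_W$ at a regular point
of $\pi(W)$, so it is a nonnegative integer by Proposition~\ref{slice}. To see
that $b_W\ne0$, take a regular point $y$ of $W$ at which $\pi|_W$ has rank $n-k$
and the finite map $(\pi,q)|_W$ is an immersion. The kernel of $d(\pi|_W)$ at $y$
has dimension $k-1$. Since $dq$ is injective on it, $\omega$ is positive definite
there. Hence $\omega^{k-1}\w\pi^*\kappa^{n-k}>0$ on $W$ at $y$, where $\kappa$
comes from an embedding of $X$ near $\pi(y)$. This form is nonnegative wherever
it is defined, and so $T_W\neq0$.

The varieties $\pi(W)$ with $c(W)=k$ are by definition the $Z_j^k$. Thus
\eqref{king} holds with
\[
\beta_j^k=\sum_{\pi(W)=Z_j^k}a_Wb_W,\qquad N_k^f=\sum_{c(W)<k}a_WT_W .
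\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm (b)}]
By Proposition~\ref{slice} each $\ell_x(T_W)$ is a nonnegative integer, and hence
so is $\ell_x(N_k^f)$.

Next we count dimensions, cf.\ \cite[(2.4)]{GG}. Assume that $c(W)<k$, and let
$B_W$ be the analytic set of points of $W$ at which the fiber of $\pi|_W$ has
dimension at least $k-1$. The general fiber has dimension $c(W)-1<k-1$, so
$\dim B_W\le n-2$. The fibers of $\pi|_{B_W}$ have dimension at least $k-1$ at
each of their points, and therefore
\[
\dim\pi(B_W)\le(n-2)-(k-1)=n-k-1 .
\]
If $x\notin\pi(B_W)$, then $W\cap\pi^{-1}(x)$ has dimension less than $k-1$, so
generic $L_1,\ldots,L_{k-1}$ have no common point on it. Then $\ell_x(T_W)=0$ by
Proposition~\ref{slice}. Thus $\ell_x(N_k^f)=0$ outside the locally finite union
of the sets $\pi(B_W)$, which is analytic of codimension at least $k+1$.

It follows that the coefficient in $S_k^f$ of an irreducible variety $V$ of
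codimension $k$ equals $\ell_y(M_k^f)$ for general $y\in V$. We now conclude as
in \cite{AW}. If $|g|\sim|f|$ in a neighborhood $U$ of $x$, then
$\ell_y(M_k^g)=\ell_y(M_k^f)$ for all $y\in U$ by Proposition~\ref{invariance}.
Hence $S_k^g=S_k^f$ in $U$, and so $\ell_x(N_k^g)=\ell_x(N_k^f)$.
\end{proof}

\begin{remark}
By (b), \eqref{king} is the Siu decomposition of $M_k^f$. Siu's theorem,
\cite{Siu}, shows in addition that the set where $\ell_x(N_k^f)\ge1$ is itself
analytic, but that theorem was not needed above.
\end{remark}

\section{An example}\label{example}

The inequality \eqref{ineq} can be strict. Let $f=z_3(z_1,z_2^r)$ in $X=\C^3$,
with $r\ge2$. Then $Y=\{t_0z_2^r=t_1z_1\}\subset\C^3\times\PP^1$ and
$D=W_1+rW_2$, where
\[
W_1=Y\cap\{z_3=0\},\qquad W_2=\{z_1=z_2=0\}\times\PP^1 .
\]
Here $c(W_1)=1$ and $c(W_2)=2$, so
\[
M_1^f=[z_3=0],\qquad M_2^f=r[z_1=z_2=0]+N_2^f,\qquad
N_2^f=\pi_*\big([W_1]\w\omega\big).
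\]
The slice $\pi_*(L_\alpha\cdot W_1)$ is the curve $\alpha^0z_1+\alpha^1z_2^r=0$
in the plane $z_3=0$. Its multiplicity at the origin is $1$, except for the
single point $\alpha=[0:1]$, where it is $r$. By Proposition~\ref{slice},
$\ell_0(N_2^f)=1$, and thus $e_2(\J,\C^3,0)=r+1$. At all other points
$\ell_x(N_2^f)=0$, since $W_1$ has a fiber of positive dimension only over the
origin.

\begin{thebibliography}{AESWY}

\bibitem[AM]{AM} R.~Achilles, M.~Manaresi, \emph{Multiplicities of a bigraded
ring and intersection theory}, Math. Ann. \textbf{309} (1997), 573--591.

\bibitem[A]{A} M.~Andersson, \emph{Residues of holomorphic sections and Lelong
currents}, Ark. Mat. \textbf{43} (2005), 201--219.

\bibitem[ABW]{ABW} M.~Andersson, Z.~B\l ocki, E.~Wulcan, \emph{On a
Monge-Amp\`ere operator for plurisubharmonic functions with analytic
singularities}, Indiana Univ. Math. J. \textbf{68} (2019); arXiv:1705.09274.

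\bibitem[AESWY]{AESWY} M.~Andersson, D.~Eriksson, H.~Samuelsson Kalm, E.~Wulcan,
A.~Yger, \emph{Global representation of Segre numbers by Monge-Amp\`ere
products}, Math. Ann. \textbf{380} (2021); arXiv:1812.03054.

\bibitem[ALNW]{ALNW} M.~Andersson, R.~L\"ark\"ang, R.~Nkunzimana, E.~Wulcan,
\emph{Analytic representation of the Buchsbaum-Rim multiplicity},
arXiv:2611.41059.

\bibitem[ASWY]{ASWY} M.~Andersson, H.~Samuelsson Kalm, E.~Wulcan, A.~Yger,
\emph{Segre numbers, a generalized King formula, and local intersections},
J. Reine Angew. Math. \textbf{728} (2017), 105--136; arXiv:1009.2458.

\bibitem[AW]{AW} M.~Andersson, E.~Wulcan, \emph{Green functions, Segre numbers,
and King's formula}, Ann. Inst. Fourier \textbf{64} (2014), 2639--2657.

\bibitem[Ch]{Ch} E.~M.~Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem[De]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential
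geometry}, online book, 2012.

\bibitem[Fi]{Fi} G.~Fischer, \emph{Complex analytic geometry}, Lecture Notes in
Math. \textbf{538}, Springer, 1976.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GG]{GG} T.~Gaffney, R.~Gassler, \emph{Segre numbers and hypersurface
singularities}, J. Algebraic Geom. \textbf{8} (1999), 695--736.

\bibitem[Gh]{Gh} N.~Ghiloufi, \emph{On the Lelong-Demailly numbers of
plurisubharmonic currents}, arXiv:1110.3638.

\bibitem[GK]{GK} P.~Griffiths, J.~King, \emph{Nevanlinna theory and holomorphic
mappings between algebraic varieties}, Acta Math. \textbf{130} (1973), 145--220.

\bibitem[Si]{Siu} Y.-T.~Siu, \emph{Analyticity of sets associated to Lelong
numbers and the extension of closed positive currents}, Invent. Math.
\textbf{27} (1974), 53--156.

\bibitem[T]{T} P.~Tworzewski, \emph{Intersection theory in complex analytic
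geometry}, Ann. Polon. Math. \textbf{62} (1995), 177--191.

\end{thebibliography}

\end{document}
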